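\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inner}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\mathrm{G}}
\def\Grat{\mathrm{Q}}
\def\ind{\mathrm{d}}
\def\rind{\mathrm{q}}
\def\per{\mathrm{p}}
\def\rv{\mathrm{v}}
\def\one{\mathbf{1}}
\def\A{\mathcal{A}}
\numberwithin{equation}{section}

\title[Rational Ehrhart quasi-polynomials: a converse]{A converse to Linke's theorem on rational Ehrhart quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linke proved that counting lattice points in rational dilates of a rational polytope gives a quasi-polynomial, bounded the periods of its coefficients, and found a differential equation for them. We add a positivity condition and show that in dimension at least three the resulting list of properties is complete, up to a positive factor and an error of coprime period. In every dimension we determine exactly which indices and minimal periods occur together, both for rational and for integral dilations. In particular, the non-leading Ehrhart coefficients of a convex polytope can have arbitrary minimal periods.
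\end{abstract}

\maketitle

\section{Introduction}

All polytopes in this paper are convex, and an \emph{$n$-polytope} is an $n$-dimensional polytope in $\R^n$ with vertices in $\Q^n$. We write $\inner(M)$, $\conv(M)$, $\aff(M)$ and $\one_M$ for the interior, the convex hull, the affine hull and the indicator function of a set $M$. For $a,b\in\Q_{>0}$, the notation $a\mid b$ means $b/a\in\Z$. The \emph{$i$-index} $\ind_i(P)$ of an $n$-polytope $P$, where $0\le i<n$, is the least positive integer $r$ with $r\aff(F)\cap\Z^n\ne\emptyset$ for all $i$-faces $F$. The least positive rational number with this property is the \emph{rational $i$-index} $\rind_i(P)$.

A \emph{rational quasi-polynomial} is a finite sum $f(r)=\sum_i f_i(r)r^i$ with periodic functions $f_i:\Q\to\Q$. These coefficients are determined by the values of $f$ at large $r$, and a \emph{period} of $f$ is a common period of all of them. Our starting point is the following extension of the theorems of Ehrhart \cite{Ehrhart} and McMullen \cite{McMullen}.

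\begin{theorem}[Linke, 2011, \cite{Linke}]\label{thm:linke}
For an $n$-polytope $P$ there is a rational quasi-polynomial $\Grat(P,r)=\sum_{i=0}^n\Grat_i(P,r)r^i$ with $\Grat_n(P,r)=\vol(P)$ and
\[\Grat(P,r)=\#(rP\cap\Z^n)\quad\text{for }r\in\Q_{\ge0}.\]
For $i<n$, the function $\Grat_i(P,\cdot)$ has period $\rind_i(P)$, is piecewise polynomial, and satisfies $\Grat_i'(P,r)=-(i+1)\Grat_{i+1}(P,r)$ on each piece. Moreover $\rind_{n-1}(P)\mid\dots\mid\rind_0(P)$, and $\rind_{n-1}(P)$ is the minimal period of $\Grat_{n-1}(P,\cdot)$.
\end{theorem}

Let $\per_i(P)$ be the minimal period of $\Grat_i(P,\cdot)$ for $i<n$. Linke also observed that these numbers decrease with $i$ when $0\in P$. Restricting to $\Z$ gives the classical Ehrhart quasi-polynomial $\G(P,\cdot)$ with coefficients $\G_i(P,\cdot)$.

Theorem \ref{thm:linke} has been developed in several directions. Baldoni, Berline, K\"oppe and Vergne \cite{BBKV} treated intermediate sums, Henk and Linke \cite{HL} vector dilations, and Cao and Chen \cite{CC} gave explicit formulas for real dilations. Beck, Elia and Rehberg \cite{BER} introduced generating functions and asked how much period collapse occurs for rational dilations.

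The converse problem, that of finding a polytope with given data, has mostly been studied for integral dilations. McAllister and Woods \cite{MW} showed that the minimal period of $\G(P,\cdot)$ can be any divisor of the denominator. Beck, Sam and Woods \cite{BSW} proved that $\G_{n-1}(P,\cdot)$ has minimal period $\ind_{n-1}(P)$, and they realized divisor chains as sequences $(p_0,\dots,p_{n-1})$ of minimal periods. McAllister and Moriarity \cite{MM} realized all such sequences for $n=2$. McAllister and Rochais \cite{MR} asked which sequences occur in general, and their construction gives convex polytopes for the sequences $(p_0,p_1,1,\dots,1)$. McAllister \cite{McAllister} obtained all sequences, but with polytopal balls that need not be convex.

We prove a converse of Theorem \ref{thm:linke}. It requires one more property, which concerns the jumps of the coefficients.

\begin{definition}
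A \emph{comb} is a finite combination of functions $\one_{\beta\Z}$, $\beta\in\Q_{>0}$, with nonnegative rational coefficients. Let $n\ge2$. A rational quasi-polynomial $f(r)=\sum_{i=0}^nf_i(r)r^i$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $f_n$ is constant, and for some $c\in\Z_{>0}$ the $f_i$, $i<n$, are polynomials with $f_i'=-(i+1)f_{i+1}$ on each interval $(\frac kc,\frac{k+1}c)$, $k\in\Z$.
\item[(A2)] With $f_i^\pm(r):=f_i(r)-\lim_{\varepsilon\downarrow0}f_i(r\mp\varepsilon)$, the four functions
\[f^\pm_{n-1}(r)\qquad\text{and}\qquad f^\pm_{n-2}(r)+f^\pm_{n-2}(-r)\]
are combs.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:converse}
\emph{(i)} For every $n$-polytope $P$, $n\ge2$, the function $\Grat(P,\cdot)$ is admissible.

\emph{(ii)} Let $n\ge3$, let $f$ be admissible and let $D\in\Z_{>0}$. Then there are an $n$-polytope $P$ and $N\in\Z_{>0}$ such that $\Grat(P,\cdot)-Nf$ has an integral period coprime to $D$.
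\end{theorem}

If $D$ is a period of $f$, then the error term can hide only a summand of $f$ of period $1$. Neither this term nor the factor $N$ can be omitted, and (ii) fails for $n=2$ (Remark \ref{rem:sharp}). The theorem describes the periodic behaviour only. It does not address the characterization of Ehrhart polynomials of integral polytopes. For the classical coefficients we obtain:

\begin{corollary}\label{cor:arbitrary}
Let $n\ge3$ and let $c_0,\dots,c_{n-2}:\Z\to\Q$ be arbitrary periodic functions. Then there is an $n$-polytope $P$ such that, for each $i\le n-2$, the function $\G_i(P,\cdot)$ is a positive multiple of $c_i$ plus a constant.
\end{corollary}

For the periods themselves the answer is exact and holds in all dimensions.

\begin{theorem}\label{thm:periods}
Let $n\ge1$ and $p_i,q_i\in\Q_{>0}$ for $0\le i<n$. There is an $n$-polytope $P$ with $\per_i(P)=p_i$ and $\rind_i(P)=q_i$ for all $i$ if and only if
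\begin{equation}\label{eq:cond}
q_{n-1}\mid\dots\mid q_0,\qquad p_i\mid q_i\ \text{ for all }i,\qquad p_{n-1}=q_{n-1}.
\end{equation}
There is such a polytope with $0\in P$ if and only if, in addition, $p_{n-1}\mid\dots\mid p_0$. In that case there is one with $0\in\inner(P)$.
\end{theorem}

This answers the question of how much period collapse can occur for rational dilations. The same construction settles the problem of McAllister and Rochais for convex polytopes, even with prescribed indices:

\begin{theorem}\label{thm:integral}
Let $n\ge1$ and $p_i,q_i\in\Z_{>0}$ for $0\le i<n$. There is an $n$-polytope $P$ such that $\ind_i(P)=q_i$ and $\G_i(P,\cdot)$ has minimal period $p_i$ for all $i$ if and only if \eqref{eq:cond} holds. In particular, every $(p_0,\dots,p_{n-1})\in\Z_{>0}^n$ is the sequence of minimal periods of a convex polytope.
\end{theorem}

The plan of joining pieces whose unwanted periodic terms cancel is taken from \cite{MM,MR,McAllister}. The new ingredients are a way of joining any number of pieces convexly, using linear unimodular maps only, and a family of pieces large enough to produce all admissible functions.

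Section \ref{sec:main} develops these tools and proves all statements except the existence assertions for polygons. These need a separate construction, which is given in Section \ref{sec:dim2}. For background on Ehrhart theory see \cite{BR}.

\section{Prescribed coefficients}\label{sec:main}

For $n=1$, Theorems \ref{thm:periods} and \ref{thm:integral} follow from the results quoted above and the example $[-1/q_0,1/q_0]$. From now on let $n\ge2$.

We begin with the necessary conditions. A facet $F$ of an $n$-polytope $P$ is given by an inequality $\langle a_F,x\rangle\le\beta_F$ with $a_F\in\Z^n$ primitive, and we call $\beta_F$ its \emph{height}. For any face $F$, let $\rv(F)$ be its volume relative to the lattice of integral vectors parallel to $F$. If $0\notin\aff(F)$, then $\Gamma_F=\{r\in\Q:r\aff(F)\cap\Z^n\neq\emptyset\}$ is an infinite cyclic group. In this case the counting function $\Grat(F,r)$ is a rational quasi-polynomial with leading term $\rv(F)\one_{\Gamma_F}(r)r^{\dim F}$, and $(-1)^{\dim F}\Grat(F,-r)$ counts the lattice points in the relative interior of $rF$ for $r>0$; see \cite{Linke}.

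\begin{proof}[Proof of Theorem \ref{thm:converse}\,(i)]
(A1) is contained in Theorem \ref{thm:linke}, the break points being multiples of the numbers $1/\beta_F$, $\beta_F\ne0$. Fix a sign and let $\mathcal F$ be the set of facets with $\pm\beta_F>0$. A point of $rP$ lies outside $(r\mp\varepsilon)P$ for all small $\varepsilon>0$ exactly if it lies in $rF$ for some $F\in\mathcal F$. Hence
\[\sum_i\Grat_i^\pm(P,r)r^i=\sum_{F\in\mathcal F}\Grat(F,r)-\sum_{R\in\mathcal R_2}\Grat(R,r)+O(r^{n-3}),\]
where $\mathcal R_j$ is the set of $(n-2)$-faces lying in exactly $j$ members of $\mathcal F$. In particular,
\begin{equation}\label{eq:jump1}
\Grat^\pm_{n-1}(P,\cdot)=\sum_{F\in\mathcal F}\rv(F)\one_{\Gamma_F}.
\end{equation}
Counting the lattice points on the relative boundary of $rF$ by reciprocity gives $\Grat_{n-2}(F,r)+\Grat_{n-2}(F,-r)=\sum_R\rv(R)\one_{\Gamma_R}(r)$, where $R$ runs over the facets of $F$. When we sum over $\mathcal F$, the members of $\mathcal R_2$ cancel, and so
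\begin{equation}\label{eq:jump2}
\Grat^\pm_{n-2}(P,r)+\Grat^\pm_{n-2}(P,-r)=\sum_{R\in\mathcal R_1}\rv(R)\one_{\Gamma_R}(r).
\end{equation}
This proves (A2).
\end{proof}

For $\beta>0$ put $w_\beta(P)=\sum_{\beta_F=\beta}\rv(F)-\sum_{\beta_F=-\beta}\rv(F)$.

\begin{lemma}\label{lem:heights}
If $\rho$ is a period of $\Grat_i(P,\cdot)$ for some $i<n$, and $w_\beta(P)\ne0$, then $\beta\rho\in\Z$.
\end{lemma}
\begin{proof}
Outside a discrete set, $\Grat_{n-1}$ is a constant multiple of the $(n-1-i)$-th derivative of $\Grat_i$. So $\rho$ is a period of the difference $J$ of the two one-sided limits of $\Grat_{n-1}$. By \eqref{eq:jump1}, $J=\sum_\beta w_\beta\one_{\beta^{-1}\Z}$. Suppose that $\beta$ is the smallest number with $w_\beta\neq0$ and $\beta\rho\notin\Z$. Then $w_{\beta'}=0$ for all $\beta'\mid\beta$ with $\beta'\ne\beta$. If $M$ is a common multiple of all $1/\beta'$ with $w_{\beta'}\ne0$, then
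\[\sum_{r\in\Q/M\Z}J(r)e^{2\pi\mathrm i\beta r}=M\sum_{\beta'\mid\beta}\beta'w_{\beta'}=M\beta w_\beta\ne0.\]
But substituting $r+\rho$ for $r$ multiplies this sum by $e^{2\pi\mathrm i\beta\rho}\ne1$, a contradiction.
\end{proof}

Since $\sum_\beta\beta w_\beta(P)=n\vol(P)\ne0$, the lemma also shows that the minimal periods $\per_i(P)$ exist.

\begin{proof}[Proof of necessity in Theorems \ref{thm:periods} and \ref{thm:integral}]
Condition \eqref{eq:cond} follows from Theorem \ref{thm:linke} in the rational case and from \cite{McMullen,BSW} in the integral case. If $0\in P$, no facet has negative height, so all $\Grat_i(P,\cdot)$ are continuous from the right. Then $-(i+1)\Grat_{i+1}$ is everywhere the right derivative of $\Grat_i$, and $\per_{i+1}(P)\mid\per_i(P)$ for $i\le n-2$.
\end{proof}

For the constructions we fix an integer $D\ge2$. A rational point is \emph{$D$-integral} if the denominators of its coordinates are coprime to $D$. We write $f\sim g$ if $f-g$ is a rational quasi-polynomial with an integral period coprime to $D$. For a vertex $v$ of an $n$-polytope $K$, let $C(K,v)$ be the cone generated by $K-v$. We call $v$ \emph{far} if all facets through $v$ have positive height, and \emph{near} if they all have negative height.

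\begin{definition}
A \emph{block} is an $n$-polytope $K$ with a nonempty set $V$ of \emph{marked} vertices such that all unmarked vertices are $D$-integral. It is \emph{free} if there is a vector $\xi\in\bigcap_{v\in V}\inner C(K,v)$ with $\R\xi\cap\conv(V)=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $(K_1,V_1),\dots,(K_m,V_m)$ be free blocks, and assume $n\ge3$ or $m\le2$. Then there are $g_1,\dots,g_m\in\mathrm{GL}_n(\Z)$ and a block $P$, called a \emph{sum} of the $K_j$, with the following properties.
\begin{enumerate}
\item[(a)] The set of marked vertices of $P$ is the disjoint union of the $g_jV_j$, and $C(P,g_jv)=g_jC(K_j,v)$ for $v\in V_j$.
\item[(b)] No proper face of $P$ meets two of the sets $g_jV_j$.
\item[(c)] $\Grat(P,\cdot)\sim\sum_j\Grat(K_j,\cdot)$.
\end{enumerate}
If all marked vertices are far, we can also achieve $0\in\inner(P)$.
\end{lemma}
\begin{proof}
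The condition on $\xi$ is open, so for each $K_j$ we may take $\xi$ to be a primitive integral vector. By separation in $\R^n/\R\xi$, some primitive integral linear form vanishes at $\xi$ and is positive on $V_j$. After applying an element of $\mathrm{GL}_n(\Z)$ to $K_j$, we may thus assume that $\xi=e_2$ and $x_1>0$ on $V_j$.

On an edge from $v\in V_j$ to an unmarked vertex, the $D$-integral points are dense. On each such edge choose one that differs from $v$ and has $x_1>0$. Let $X_j$ consist of these points and $V_j$. Then $\conv(X_j)\subset K_j$, and both polytopes have the same cone at every $v\in V_j$.

Let $T$ be a large integer. For $n\ge3$ put $g_j=u_{jT}$, where
\[u_t(x)=(x_1,\ x_2+2tx_3+t^2x_1,\ x_3+tx_1,\ x_4,\dots,x_n),\qquad u_su_t=u_{s+t}.\]
For $n=2$ let $g_1$ be the identity and $g_2$ the involution $x\mapsto(x_1,Tx_1-x_2)$. In both cases, for $j\ne k$ and $x\in X_k$, the vector $g_j^{-1}g_kx$ tends to infinity with limiting direction $e_2$ as $T\to\infty$. Hence, for large $T$,
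\begin{equation}\label{eq:inside}
g_kX_k\subset\inner\bigl(g_jv+g_jC(K_j,v)\bigr)\qquad\text{for all }j\ne k,\ v\in V_j.
\end{equation}
Let $P=\conv(\bigcup_jg_jX_j)$. It lies between $\conv(g_jX_j)$ and $g_jv+g_jC(K_j,v)$ for every $v\in V_j$, which gives (a). Its other vertices are $D$-integral. A proper face through $g_jv$ lies in the boundary of this translated cone, so \eqref{eq:inside} gives (b). If all marked vertices are far, then $0$ is interior to all these translated cones. We may then add to the generators of $P$ the points $\pm e_1/M,\dots,\pm e_n/M$, with $M$ large and coprime to $D$.

For (c) we use Brion's theorem \cite{Brion}: the lattice point generating function of a rational polytope is the sum of the rational generating functions of its vertex cones. Choose $c\in\Z^n$ orthogonal to no edge of $P$ or of any $g_jK_j$. If $K$ is one of these polytopes and $r>0$, then
\[\sum_{x\in rK\cap\Z^n}e^{s\langle c,x\rangle}=\sum_{v}e^{sr\langle c,v\rangle}\,\sigma(rv,C(K,v);s).\]
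Here $\sigma(u,C;s)$ is $e^{-s\langle c,u\rangle}$ times the generating function of $u+C$ at $(e^{sc_1},\dots,e^{sc_n})$. It is meromorphic in $s$, has a pole of order at most $n$ at $0$, and depends on $u$ only modulo $\Z^n$. Taking constant terms at $s=0$ writes $\Grat(K,r)$ as a sum over the vertices. The summand of $v$ depends only on $v$ and $C(K,v)$, and it is a rational quasi-polynomial having the denominator of $v$ as a period. In $\Grat(P,\cdot)-\sum_j\Grat(g_jK_j,\cdot)$ the summands of marked vertices cancel, and all others are $\sim0$. Finally, $\Grat(g_jK_j,\cdot)=\Grat(K_j,\cdot)$ because $g_j$ is linear.
\end{proof}

We need some notation for the contribution of a block. Let $U$ be the set of $D$-th roots of unity other than $1$, and let $\A$ be the space of quasi-polynomials $A:\Z\to\Q$ of period $D$ whose coefficients have mean zero. Thus
\[A(k)=\sum_iA_i(k)k^i,\qquad A_i(k)=\sum_{\zeta\in U}\hat A(i,\zeta)\zeta^{-k}.\]
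Rationality of the values means that $\hat A(i,\zeta)\in\Q(\zeta)$ and that $\hat A(i,\cdot)$ commutes with Galois conjugation. An example is $\delta_d=\one_{d\Z}-1/d$ for $d\mid D$. We call $A$ \emph{symmetric} if $A(-k)=(-1)^{n-1}A(k)$, or equivalently, if $\overline{\hat A(i,\zeta)}=(-1)^{n-1-i}\hat A(i,\zeta)$ for all $i$ and $\zeta$.

The operator $A(k)\mapsto A(k)-A(k-1)$ preserves the degree of the polynomial multiplying each $\zeta^{-k}$, since $\zeta\ne1$. It therefore has an inverse $\Sigma$ on $\A$. For $A,B\in\A$ put
\[\Phi(A,B)(r)=(\Sigma A)(\lfloor r\rfloor)-(\Sigma B)(\lceil r\rceil-1).\]
This rational quasi-polynomial has period $D$ and is constant between consecutive integers. At $k\in\Z$ it exceeds its left limit by $A(k)$ and its right limit by $B(k)$. Note that $\Phi(A,A)$ equals $A$ on $\Z$ and vanishes elsewhere.

Let $R\in\Q(t)$ have poles only at roots of unity. For large $k$ its $k$-th Taylor coefficient is a sum of terms $\zeta^{-k}\pi_\zeta(k)$, with one polynomial $\pi_\zeta$ for each pole $\zeta$. We write $[R]\in\A$ for the sum of the terms with $\zeta\in U$. We will use the standard identity
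\begin{equation}\label{eq:recip}
R(t)=\sum_{s\ge0}g(s)t^s\quad\Longrightarrow\quad R(1/t)=-\sum_{s\ge1}g(-s)t^s
\end{equation}
for quasi-polynomials $g$ on $\Z$; see \cite[Proposition 4.2.3]{Stanley}.

We now define the blocks to be glued. Let $0\le i<n$, let $d\ge2$ be an integer dividing $D$, and put $\ell=n-1-i$ and $\alpha=D-1$. Write the points of $\R^n$ as $(x,y,z)\in\R^i\times\R^\ell\times\R$. Split the variables $y$ into groups of size one or two, and let $\chi(y)$ be a sum with one term for each group, taken from the following table. Here $\gamma(t)=(1+t)/(1-t)$, and $a,a'$ are positive integers coprime to $D$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{name}&\text{term}&\sum_{y\text{ integral}}t^{\text{term}}\\\hline
\text{segment}&\max(ay_1,-a'y_1)&\frac12(\gamma(t^a)+\gamma(t^{a'}))\\
\text{triangle}&\max(y_1+y_2,\,y_1-2y_2,\,y_2-2y_1)&1+3t/(1-t)^2\\
\text{hexagon}&\max(|y_1|,|y_2|,|y_1+y_2|)&1+6t/(1-t)^2\\
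\text{wall}&y_1\text{ if }y_1\ge0,\ \ \infty\text{ otherwise}&1/(1-t)
\end{array}
\]
Let $h_\chi(t)$ be the product of the corresponding entries of the last column, and put
\[\Psi(x,y,z)=\chi(y)+\max\bigl(0,\,-\alpha x_1,\dots,-\alpha x_i,\,x_1-z,\dots,x_i-z\bigr).\]
The \emph{models of type $(i,d)$} are
\[K^+=\{z\ge0,\ \Psi\le1-dz\}\qquad\text{and}\qquad K^-=\{z\le1,\ \Psi\le dz-1\}.\]
Both have the $i$-face $F=\frac1d([0,1]^i\times\{0\}\times\{1\})$, which we call the \emph{core}. We mark its vertices.

\begin{lemma}\label{lem:free}
The models are free blocks. If $\chi$ has no wall, the marked vertices of $K^+$ are far and those of $K^-$ are near.
\end{lemma}
\begin{proof}
Let $I=[0,1]^i\times\{0\}$ and $W=\{(x,y):\Psi(x,y,0)\le1\}$. The $(n-1)$-polytope $W$ is the convex hull of $[-1/\alpha,1]^i$ and of the sets $\{\text{term}\le1\}$, placed in complementary coordinate subspaces. So its vertices are $D$-integral. For $z,s\ge0$ we have $\{(x,y):\Psi(x,y,z)\le s\}=zI+sW$. Therefore
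\[K^+=\conv\bigl(F\cup (W\times\{0\})\bigr),\quad K^-=\conv\bigl(F\cup((I+(d-1)W)\times\{1\})\bigr),\]
and both are blocks.

Choose $w\in\R^\ell$ with positive entries and $\chi(w)<\frac12$, and put
\[\xi^+=(\tfrac12,\dots,\tfrac12,w,-1),\qquad\xi^-=(\tfrac32,\dots,\tfrac32,w,1).\]
The function $\Psi$ is sublinear and vanishes on $F$. Hence $\Psi(v+\varepsilon\xi^\pm)<2\varepsilon\le d\varepsilon$ for $v\in F$, and $v+\varepsilon\xi^\pm\in\inner(K^\pm)$ for small $\varepsilon>0$. The line $\R\xi^\pm$ meets the hyperplane $z=1/d$ in $\mp\xi^\pm/d$, which is not in $F$. So the blocks are free. Without walls, $\Psi$ is a maximum of linear forms $\lambda$, and each facet of $K^\pm$ meeting $F$ is given by an inequality $\lambda\pm dz\le\pm1$.
\end{proof}

\begin{lemma}\label{lem:profile}
For models $K^\pm$ of type $(i,d)$ there are $A^\pm\in\A$, called their \emph{profiles}, with
\[\Grat(K^+,\cdot)\sim\Phi(A^+,0),\qquad\Grat(K^-,\cdot)\sim\Phi(0,A^-)\]
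and the following properties.
\begin{enumerate}
\item[(a)] $A^\pm$ has period $d$ and degree at most $i$, and $\hat A^\pm(i,\zeta)=d^{-i-1}h_\chi(\zeta^{\pm1})$ for all $\zeta\in U$ with $\zeta^d=1$.
\item[(b)] If $\chi$ has no wall, then $A^\pm$ is symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $z,s\ge0$, let $H(z,s)$ be the number of $(x,y)\in\Z^{n-1}$ with $\Psi(x,y,z)\le s$. With $\mu(s)=s+\lfloor s/\alpha\rfloor+1$ we have
\[\sum_{s\ge0}H(z,s)t^s=\frac{h(z,t)}{1-t},\qquad h(z,t):=h_\chi(t)\,(1-t)\sum_{s\ge0}(z+\mu(s))^it^s.\]
Here $h(z,t)$ is a polynomial in $z$ with leading term $h_\chi(t)z^i$. Its coefficients are rational functions of $t$ of degree at most $0$, whose poles are $m$-th roots of unity for some $m$ coprime to $D$. Consequently $H$ is a polynomial in $z$ whose coefficients are quasi-polynomials in $s$ of period $m$. We use this to extend $H$ to all $s\in\Z$. Define
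\begin{equation}\label{eq:profile}
R^\pm(t)=\sum_{z\ge0}t^{dz}h(z,t^{\pm1})\in\Q(t),\qquad A^\pm=[R^\pm].
\end{equation}
All poles of $R^\pm$ outside $U$ are $m$-th roots of unity. The $k$-th coefficient of $\sum_zz^jt^{dz}$ is $d^{-j-1}k^j\sum_{\zeta^d=1}\zeta^{-k}$, and the coefficients of $h$ are regular on $U$. This gives (a).

A lattice point lies in $rK^+$ if and only if $z\ge0$ and $\Psi+dz\le\lfloor r\rfloor$. So $\Grat(K^+,r)$ is the coefficient of $t^{\lfloor r\rfloor}$ in $R^+(t)/(1-t)$, and $\Grat(K^+,r)\sim(\Sigma A^+)(\lfloor r\rfloor)$.

With $k=\lceil r\rceil$, a lattice point lies in $rK^-$ if and only if $z\le\lfloor r\rfloor$ and $\Psi\le dz-k$. Thus
\[\Grat(K^-,r)=\sum_{z=0}^{\lfloor r\rfloor}H(z,dz-k)+E(k),\qquad E(k)=-\sum_{0\le z<k/d}H(z,dz-k).\]
The first sum is a polynomial in $\lfloor r\rfloor$ and $\lceil r\rceil$ once their residues modulo $m$ are fixed, so it is $\sim0$. By \eqref{eq:recip},
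\[\sum_{k\ge0}E(k)t^k=-\sum_{z\ge0}t^{dz}\sum_{s\ge1}H(z,-s)t^s=\frac{R^-(t)}{1-1/t}=-\frac{t\,R^-(t)}{1-t}.\]
Hence $\Grat(K^-,r)\sim-(\Sigma A^-)(\lceil r\rceil-1)$.

If there is no wall, the table shows that $h_\chi(1/t)=(-1)^\ell h_\chi(t)$. Since $\mu(-1-s)=-\mu(s)$, identity \eqref{eq:recip} gives $h(-z,1/t)=(-1)^{n-1}h(z,t)$. Applying \eqref{eq:recip} to the series $\sum_zz^jt^{dz}$, we get
\[R^\pm(1/t)=-\sum_{z\ge1}t^{dz}h(-z,t^{\mp1})=(-1)^n\bigl(R^\pm(t)-h(0,t^{\pm1})\bigr).\]
Now apply $[\,\cdot\,]$. The left side becomes $-A^\pm(-k)$ by \eqref{eq:recip}, and the right side becomes $(-1)^nA^\pm(k)$. This is (b).
\end{proof}

To see that there are enough profiles we use a theorem of Chowla, in the form proved by Okada \cite{Okada}: for $d\ge3$, the numbers $\cot(\pi a/d)$ with $1\le a<d/2$ and $\gcd(a,d)=1$ are linearly independent over $\Q$.

\begin{lemma}\label{lem:span}
Let $q_{n-1}\mid\dots\mid q_0\mid D$ be positive integers. Let $A\in\A$ have degree at most $n-1$, and let $q_i$ be a period of $A_i$ for each $i$. Suppose that $A_{n-1}(k)$ and $A_{n-2}(k)+A_{n-2}(-k)$ are nonnegative rational combinations of functions $\delta_d$, and fix a sign. Then $A$ is a combination, with positive rational coefficients, of profiles of models $K^\pm$ of that sign and of types $(i,d)$ with $d\mid q_i$. We may require that the type $(i,q_i)$ occurs whenever $i\le n-2$ and $q_i>1$, and, if $A$ is symmetric, that no wall occurs.
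\end{lemma}
\begin{proof}
We subtract positive multiples of profiles from $A$ until nothing is left. A profile of type $(i,d)$ with $d\mid q_i$ changes only coefficients $A_j$ with $j\le i$, and $d\mid q_j$ for these $j$. So the hypothesis on the periods is preserved throughout. A symmetric profile does not change the even part of $A_{n-2}$. Note also that each period of a positive combination of functions $\delta_d$ is a multiple of all these $d$, as one sees by comparing with the value at $0$.

First subtract one profile without walls of each required type $(i,q_i)$. Next, by Lemma \ref{lem:profile}, the profile of type $(n-1,d)$ is symmetric and has leading coefficient $d^{1-n}\delta_d$. With these profiles we remove $A_{n-1}$. Further, $\frac1{1-\zeta}+\frac1{1-\zeta^{-1}}=1$, so for the profile of type $(n-2,d)$ with a wall, the even part of the leading coefficient is a positive multiple of $\delta_d$. With these profiles we make $A_{n-2}$ odd. This step is void if $A$ is symmetric.

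If now $A\ne0$, let $(i,d)$ be lexicographically maximal such that $c:=\hat A(i,\zeta)\ne0$ for some $\zeta$ of order $d$. Then $d\ge2$, $d\mid q_i$ and $\ell=n-1-i\ge1$. Put $\omega=\zeta^{\pm1}$ and
\[L_j=\{u\in\Q(\zeta):\bar u=(-1)^ju\}.\]
If $\ell=1$ or $A$ is symmetric, then $c\in L_\ell$. We claim that $c$ is a positive rational combination of numbers $h_\chi(\omega)$, and that walls are needed only if $c\notin L_\ell$.

Let $d\ge3$. The positive integers $a$ coprime to $D$ represent all units modulo $d$, and $\gamma(e^{2\pi\mathrm ia/d})=\mathrm i\cot(\pi a/d)$. So the numbers $\gamma(\omega^a)$ form a set that is closed under negation. By the theorem of Chowla and Okada it spans $L_1$, which has dimension $\varphi(d)/2$. Segments with $a=a'$ give the values $h_\chi(\omega)=\gamma(\omega^a)\gamma(\omega)^{\ell-1}$, whose nonnegative combinations fill $L_\ell$. If $\ell\ge2$, one wall gives in addition
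\[\frac{\gamma(\omega^a)\gamma(\omega)^{\ell-2}}{1-\omega}=\tfrac12\gamma(\omega^a)\gamma(\omega)^{\ell-2}+\tfrac12\gamma(\omega^a)\gamma(\omega)^{\ell-1},\]
and we obtain all of $L_{\ell-1}+L_\ell=\Q(\zeta)$.

Let $d=2$, so that $c\in\Q\setminus\{0\}$. At $t=-1$ the triangle, the hexagon and the wall take the values $\frac14$, $-\frac12$ and $\frac12$. If $\ell$ is even, triangles and hexagons give products of either sign. If $\ell$ is odd, then $c\notin L_\ell$, so $\ell\ge3$, and we add one wall. The claim is proved.

By Lemma \ref{lem:profile}(a) we can therefore remove $\hat A(i,\zeta)$ with profiles of type $(i,d)$. By Galois conjugation this removes $\hat A(i,\zeta')$ for all $\zeta'$ of order $d$. Apart from these, only lexicographically smaller pairs are affected. Moreover $A_{n-2}$ stays odd, and a symmetric $A$ stays symmetric. Induction finishes the proof.
\end{proof}

Suppose that $n\ge3$ and that $A$ and $B$ both satisfy the hypotheses of Lemma \ref{lem:span}. For a suitable $N\in\Z_{>0}$, the function $NA$ is a sum of profiles of models $K^+$ and $NB$ is a sum of profiles of models $K^-$, with repetitions allowed. To these models we add the cube $[-1,1]^n$ with the single marked vertex $(-1,\dots,-1)$. It is free, with $\xi=(2,1,\dots,1)$, and its counting function is $\sim0$. By Lemmas \ref{lem:glue}, \ref{lem:free} and \ref{lem:profile}, these blocks have a sum $P(A,B)$, and
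\begin{equation}\label{eq:PAB}
\Grat(P(A,B),\cdot)\sim N\,\Phi(A,B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}\,(ii)]
Let $c$ be as in (A1). If $P$ solves the problem for $f(r/c)$, then $cP$ solves it for $f$. So we may assume $c=1$, and then $f$ is constant between consecutive integers. Replacing $D$ by a multiple, we may assume that $D\ge2$ is a period of $f$.

Let $A,B\in\A$ arise from the restrictions of $\sum_if_i^+(r)r^i$ and $\sum_if_i^-(r)r^i$ to $\Z$ by subtracting from each coefficient its mean. The combs in (A2) are supported on $\Z$ and have period $D$, so they involve only functions $\one_{d\Z}$ with integers $d\mid D$. Thus Lemma \ref{lem:span} applies to $A$ and $B$, with all $q_i=D$. The step function $f-\Phi(A,B)$ has polynomial jumps. Hence it is a polynomial in $\lfloor r\rfloor$ plus a polynomial in $\lceil r\rceil$, and it has period $1$. Now use \eqref{eq:PAB}.
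\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arbitrary}]
We may assume that the $c_i$ have mean zero. Let $D$ be twice a common period. Define $u\in\A$ by $u(2k)=\sum_ic_i(k)k^i$ and $u(2k+1)=0$, and put $w(k)=u(k)-u(k-1)$. Then $\hat w(n-2,-1)=0$. Define $B=B_{n-2}(k)k^{n-2}\in\A$ by $\hat B(n-2,-1)=0$ and
\[\hat B(n-2,\zeta)=\frac{\hat w(n-2,\zeta)+\hat w(n-2,\zeta^{-1})}{\zeta^{-1}-\zeta}\qquad(\zeta\ne-1),\]
and let $A(k)=B(k-1)+w(k)$. Both $A$ and $B$ have degree at most $n-2$, the functions $A_{n-2}$ and $B_{n-2}$ are odd, and $\Phi(A,B)=u$ on $\Z$. Let $P=P(A,B)$, and let $b\equiv1\pmod D$ be a positive period of the error term in \eqref{eq:PAB}. Then $\G(2bP,k)$ differs by a polynomial from $Nu(2bk)=\sum_iNb^ic_i(k)k^i$.
\end{proof}

To prescribe the periods exactly, we have to remove the error term and to exclude non-integral periods. A face is \emph{singular} if none of its vertices is $D$-integral. A \emph{corner} is a $D$-integral vertex that is far or near and whose cone is generated by a basis of $\Z^n$.

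\begin{lemma}\label{lem:exact}
Let $P$ be an $n$-polytope that has a corner and whose singular vertices lie in $\frac1D\Z^n$. Let $\Grat(P,\cdot)\sim f$, where $f$ has period $D$. For $i<n$, let $p_i$ be the least positive integral period of $f_i$, and let $q_i$ be the least $k\in\Z_{>0}$ with $k\aff(F)\cap\Z^n\ne\emptyset$ for all singular $i$-faces $F$. Then there is an $n$-polytope $P^*$ with
\[\per_i(P^*)=p_i,\qquad\rind_i(P^*)=\ind_i(P^*)=q_i\qquad(0\le i<n),\]
such that $\G_i(P^*,\cdot)$ is a positive multiple of $f_i|_\Z$ plus a constant. If $0\in\inner(P)$, then $0\in\inner(P^*)$.
\end{lemma}
\begin{proof}
Let $b\equiv1\pmod D$ be a large integer that is a period of $\Grat(P,\cdot)-f$ and clears the denominators of all $D$-integral vertices. If a face $F$ is not singular, then $bF$ has an integral vertex. If it is singular, then $\aff(bF)$ is an integral translate of $\aff(F)$. Thus $\ind_i(bP)=q_i$.

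Let $\langle a_j,x\rangle\le\beta_j$, $1\le j\le n$, be the facets at the corner. The $a_j$ form a basis of $\Z^n$, and the $\beta_j$ are nonzero and of equal sign. Put $\beta^*=b\sum_j\beta_j-1$ and
\[P^*=bP\cap\{x:\langle a_1+\dots+a_n,x\rangle\le\beta^*\}.\]
For large $b$ this cuts off an integral unimodular simplex at the corner, leaves all other vertices in place, and keeps $0$ in the interior if it was there. So $\ind_i(P^*)=q_i$, and $\Grat_i(P^*,r)-b^if_i(br)$ has period $1$. Since $b\equiv1\pmod D$, the assertion on $\G_i$ follows, and $\Grat_i(P^*,\cdot)$ has the same integral periods as $f_i$.

For large $b$, the number $|\beta^*|$ is not of the form $b|\beta_F|$ with $F$ a facet of $P$, so $w_{|\beta^*|}(P^*)\ne0$. Each facet at the corner loses the volume $1/(n-1)!$. As the $\beta_j$ have equal sign, $w_{b|\beta_j|}(P^*)$ is $b^{n-1}w_{|\beta_j|}(P)$ plus a nonzero constant, and it too is nonzero for large $b$. By Lemma \ref{lem:heights}, every period $\rho$ of $\Grat_i(P^*,\cdot)$ satisfies $\rho=\sum_jb\beta_j\rho-\beta^*\rho\in\Z$. Hence $\per_i(P^*)=p_i$. By Theorem \ref{thm:linke}, $\rind_i(P^*)$ is one of these periods. It is therefore an integer and equals $\ind_i(P^*)$.
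\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:periods} and \ref{thm:integral} for $n\ge3$]
Replacing $P$ by $P/c$ multiplies all $\per_i(P)$ and $\rind_i(P)$ by $c$. So in both theorems we may assume that the $p_i$ and $q_i$ are integers. Let $D=2q_0$ and
\[A(k)=\sum_{i=0}^{n-1}\delta_{p_i}(k)k^i.\]
Lemma \ref{lem:span} applies with the given $q_i$. For $P=P(A,A)$ we get
\[\Grat(P,r)\sim N\,\Phi(A,A)(r)\sim f(r):=N\sum_{i=0}^{n-1}\one_{p_i\Z}(r)\,r^i.\]
Both $f_i$ and $f_i|_\Z$ have minimal period $p_i$, and the cube provides a corner of $P$.

By Lemma \ref{lem:glue}(b), a singular $j$-face of $P$ lies in the image of the core of a single model, say of type $(i,d)$. Then $j\le i$, the vertices of the face lie in $\frac1d\Z^n$, and $d\mid q_i\mid q_j$. Conversely, a model of type $(j,q_j)$ is present whenever $q_j>1$. For $j=n-1$ this holds because $A_{n-1}=\delta_{q_{n-1}}$ was removed with such a model. The image of its core $F$ is a singular $j$-face of $P$ by Lemma \ref{lem:glue}(a), and $k\aff(F)$ contains lattice points only if $q_j\mid k$. So the numbers $q_j$ in Lemma \ref{lem:exact} are the given ones, and $P^*$ has the properties required in both theorems.

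Now assume also $p_{n-1}\mid\dots\mid p_0$. This time we scale so that $p_{n-1}=3$, and again put $D=2q_0$. Let
\[A_i=\begin{cases}\delta_{p_i}&\text{if $n-1-i$ is even},\\ \one_{1+p_i\Z}-\one_{-1+p_i\Z}&\text{if $n-1-i$ is odd},\end{cases}\qquad 0\le i<n.\]
Then $A$ is symmetric, and $\hat A(i,\zeta)\ne0$ for $\zeta$ of order $p_i$, because $p_i\ge3$. We can build $P=P(A,0)$ from the cube and models $K^+$ without walls, using no model $K^-$. All marked vertices are then far, so we may take $0\in\inner(P)$. The singular faces are treated as before.

It remains to find the integral periods of the coefficients of $f=N\Phi(A,0)$. Write $N\Sigma A=\sum_{\zeta\in U}\zeta^{-k}\pi_\zeta(k)$. Then
\[f_i(k+\tau)=\frac1{i!}\sum_{\zeta\in U}\zeta^{-k}\pi_\zeta^{(i)}(-\tau)\qquad(k\in\Z,\ 0\le\tau<1).\]
So an integer $s$ is a period of $f_i$ if and only if $\zeta^s=1$ whenever $\deg\pi_\zeta\ge i$, that is, whenever $\hat A(j,\zeta)\ne0$ for some $j\ge i$. All such $\zeta$ have order dividing $p_i$, and one of them has order $p_i$. Thus the least positive integral period is $p_i$, and Lemma \ref{lem:exact} completes the proof.
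\end{proof}

\section{Dimension 2}\label{sec:dim2}

In the plane, Lemma \ref{lem:glue} joins only two blocks at a time. The next observation allows us to iterate it.

\begin{lemma}\label{lem:near}
A block $K$ whose marked vertices are all near is free.
\end{lemma}
\begin{proof}
The inner normals of the facets at marked vertices are positive on $K$. Choose $\xi$ outside the pointed cone generated by $K$, but so close to a nonzero boundary point that these normals are positive at $\xi$. Then $\xi$ is interior to the cones at all marked vertices. Neither $\xi$ nor $-\xi$ lies in the cone generated by $K$, and $0\notin K$, so $\R\xi\cap K=\emptyset$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:periods} and \ref{thm:integral} for $n=2$]
As before, we assume that the data are integers and put $D=2q_0$. Since $\alpha=D-1$, the function
\[\theta(t)=\tfrac12\bigl(\gamma(t)+\gamma(t^\alpha)\bigr)=\frac{1-t^D}{(1-t)(1-t^\alpha)}\]
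vanishes on $U$. (This cancellation also lies behind the triangles of \cite{MW}; Kasprzyk and Wormleighton \cite{KW} explain it in terms of T-singularities.) We use three kinds of blocks.

\emph{1.} Let $E^\pm$ be the models of type $(1,q_1)$. Here $h(z,t)=z+\theta(t)$, so by \eqref{eq:profile} both have the profile $\delta_{q_1}(k)k/q_1$. Hence
\[\Grat(E^+,r)+\Grat(E^-,r)\sim\one_{q_1\Z}(r)\,r/q_1.\]
If $q_1=1$, the right side is $\sim0$ and we omit these blocks.

\emph{2.} Let $T^\pm$ be the models of type $(0,q_0)$ with $\chi(y)=\max(y,-\alpha y)$. Here $h_\chi=\theta$, so $\Grat(T^\pm,\cdot)\sim0$. We omit them if $q_0=1$.

\emph{3.} Let $K=\conv\{(-1,-1),(1,-1),(0,3),(-1,1/p_0)\}$, with the two vertices on the line $x_1=-1$ marked. This block is free, with $\xi=(2,3)$. Both marked vertices are far, and $(-1,-1)$ is a corner. For a large integer $M$, the translate $K'=K+M\xi$ has two near marked vertices, one of them a corner. All edges of $K$ and $K'$ contain lattice points, so $\Grat_1$ has period $1$ for both polygons, and $\Grat_0$ has period $p_0$. The segment from $(-1,0)$ to $(0,3)$ divides $K$ into an integral polygon and an affine unimodular image of $\conv\{0,e_1,e_2/p_0\}$. The latter has the Ehrhart series $(1-t)^{-2}(1-t^{p_0})^{-1}$. Hence $\G_0(K,\cdot)=\G_0(K',\cdot)$ has minimal period $p_0$.

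By Lemmas \ref{lem:glue}, \ref{lem:free} and \ref{lem:near} we can start with $K'$ and add $T^-$, $E^-$ and finally $E^+$, one at a time. The resulting polygon $P$ has a corner, and
\[\Grat(P,r)\sim f(r):=\Grat(K',r)+\one_{q_1\Z}(r)\,r/q_1.\]
For $i=0,1$, the least positive integral period of $f_i$, and of $f_i|_\Z$, is $p_i$. The singular edges of $P$ are the images of the cores of $E^\pm$. Its singular vertices have denominators among $p_0,q_1,q_0$, and $q_0$ occurs if $q_0>1$. So Lemma \ref{lem:exact} gives the required polygon.

If $p_1\mid p_0$, we scale so that $p_1=q_1=1$. We then apply Lemma \ref{lem:exact} with $f=\Grat(K,\cdot)$ to a sum of $K$ and $T^+$ that contains $0$ in its interior.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:converse}\,(ii) is false for $n=2$. The edges of positive height of a polygon form a path or the whole boundary, so the function \eqref{eq:jump2} with the sign $+$ takes values in $\{0,1,2\}$. Consider the admissible function $f=\one_{2\Z}+\one_{3\Z}$. If $\Grat(P,\cdot)-Nf$ had a period $m$ coprime to $6$, the values of \eqref{eq:jump2} at $0$ and at $m$ would differ by $4N$.

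In every dimension the error term is needed, as $f=0$ shows. So is the factor $N$: for $f=\frac13\one_{2\Z}$, the $(n+1)$-st difference of $\Grat(P,\cdot)-f$ with an odd step, taken at $0$, is an integer plus $\pm2^n/3$. It is therefore nonzero, and $\Grat(P,\cdot)-f$ has no odd period.
\end{remark}

\end{document}
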